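\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RL}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title[The sharp range of the ellipsoid law]{The sharp range of the ellipsoid law\\ for anisotropic Coulomb and Riesz energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all dimensions $d\ge2$ and exponents $s\in(0,d)$ for which anisotropic Riesz energies with quadratic confinement are always minimised by an ellipsoid law. For positive kernels with nonnegative Fourier transform, this happens if and only if $d-4\le s\le5$ or $s\ge d-1$. In particular, for Coulomb kernels the law fails in every dimension $d\ge 8$, where the support of the minimiser can have arbitrarily many connected components. In the range where the law holds we give a necessary and sufficient condition for the ellipsoid to degenerate. We also show that degeneracy is compatible with a strictly positive Fourier transform exactly when $s<d-3$.
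\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $0<s<d$. We study the minimiser, among probability measures $\mu\in\mathcal P(\R^d)$, of
\begin{equation}\label{energy}
I(\mu):=\int_{\R^d}(W\ast\mu)(x)\,d\mu(x)+\int_{\R^d}|x|^2\,d\mu(x),
\end{equation}
where
\begin{equation}\label{kernel}
W(x):=\frac1{|x|^s}\Psi\Big(\frac x{|x|}\Big),\qquad x\ne0,
\end{equation}
and the profile $\Psi$ is even, continuous and strictly positive. The Coulomb case is $s=d-2$. We assume that the Fourier transform $\widehat W$ is a nonnegative function, so that the minimiser is unique.

For a constant profile and $s\ge d-4$, the minimiser is a dilation of the probability measure
\begin{equation}\label{beta}
\beta:=\begin{cases}
c\,(1-|x|^2)_+^{(s+2-d)/2}\,dx&\text{if }s>d-4,\\
\sigma&\text{if }s=d-4,
\end{cases}
\end{equation}
where $\sigma$ is the uniform probability measure on $\Sd$. By an \emph{ellipsoid law} we mean the image of $\beta$ under a linear map, which may be singular. Mateu, Mora, Rondi, Scardia and Verdera \cite{MMRSV} proved that for $d=3$ and $s=1$ the minimiser is an ellipsoid law for every sufficiently regular profile with $\widehat W\ge0$. The strongest extension so far, by Frank and the same authors \cite{FMMRSV}, covers the exponents $d-3\le s\le5$.

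The \emph{main result} of this paper, Theorem~\ref{main}, gives the exact range of validity of this phenomenon. The minimiser is an ellipsoid law for every kernel as above if and only if
\begin{equation}\label{range}
d-4\le s\le5\qquad\text{or}\qquad s\ge d-1.
\end{equation}
Dimension by dimension, these exponents are the following:
\[
\begin{array}{c|c|c|c|c|c}
d\le4&d=5,6&d=7&d=8&d=9&d\ge10\\ \hline
(0,d)&[d-4,d)&[3,5]\cup[6,7)&[4,5]\cup[7,8)&\{5\}\cup[8,9)&[d-1,d)
\end{array}
\]
For every other pair $(d,s)$ we construct smooth kernels, with $\widehat W>0$ and with $\Psi$ uniformly close to $1$, for which the support of the minimiser is not even a linear image of a rotation invariant set. If $s\ge d-4$, the support can have arbitrarily many connected components. Thus the Coulomb theorem of \cite{MMRSV}, known up to dimension seven by \cite{FMMRSV}, is \emph{false in every dimension $d\ge8$}.

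In the range \eqref{range} we identify the ellipsoid, degenerate or not, as the unique solution of the finite-dimensional system \eqref{KKT}. This gives a necessary and sufficient condition for \emph{loss of dimension}. Theorem~\ref{dimension} shows that the possible dimensions of the ellipsoid are exactly the integers in $(s,d]$. It also shows that for $s<d-3$ the ellipsoid can collapse even when $\widehat W>0$.

We do not identify the minimiser in the cases where the law fails, and we do not consider kernels whose Fourier transform changes sign.

\subsection{Literature review}
For constant profiles the minimiser was found in \cite{CV,CS1,FM}. Explicit anisotropic minimisers first appeared in the planar dislocation models of \cite{MRS,CMMRSV}. In every dimension, Coulomb kernels are known to obey the ellipsoid law for a one-parameter family of quadratic profiles \cite{CMMRSV2}, and for perturbations of a constant profile that are small together with their derivatives \cite{Pert}. Carrillo and Shu treated general profiles in the plane \cite{CS2d} and axisymmetric ones in $\R^3$ \cite{CS3d}.

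Theorem~1.1 of \cite{FMMRSV} states that the minimiser is a non-degenerate ellipsoid law if $s\in[d-3,d)\cap(0,5]$ and if $W$ and $\widehat W$ are continuous and strictly positive on $\Sd$. That paper also discusses the case $\widehat W\ge0$, and it asks whether the restriction $s\ge d-3$ is technical. The case of large $s$ is recorded as open in \cite{MRST}, and the restriction $s\le5$ is inherited by the recent study of the gradient flow in \cite{CGPS}. For Coulomb kernels in any dimension $d\geq 3$, with $\widehat W$ between two positive constants on $\Sd$, the minimiser is known to have an $L^2$ density \cite{BX}. The lack of a criterion for loss of dimension is pointed out in \cite{MMRSV,Mora}.

\subsection{Idea of the proof of the main result}
The potential $W\ast\beta$ agrees on the unit ball with a quadratic polynomial $Q_W$. This was proved for all $s\ge d-4$ in \cite[Theorem~3.4]{MRST}. The problem turns on the sign of the remainder
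\[
G_W:=W\ast\beta-Q_W
\]
outside the ball, where a formula was available for $s\le5$ \cite{FMMRSV}. We express $G_W$, with no such restriction, through a fractional derivative of the averages of $\widehat W$ over the parallels of the sphere. To do so we use the decomposition into one-dimensional kernels of \cite{CS2d} and analytic continuation in $s$, as in \cite{CS3d,FMMRSV}.

The formula shows that $\widehat W\mapsto G_W$ acts like an integration of order $(5-s)/2$. It preserves positivity for $s\le5$ and does not for $s>5$. A similar mechanism produces the critical dimension in the Busemann--Petty problem \cite{GKS}. A counterexample must also satisfy $W>0$, and this accounts for the second threshold. If $s<d-1$, we can erase $\widehat W$ on a small spherical cap at little cost in the uniform norm of $\Psi$. If $s\ge d-1$, the positivity of $W$ alone forces $G_W\ge0$. We prove this by slicing along lines, a familiar device for the fractional Laplacian (compare \cite{Dyda}).

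When $G_W\ge0$ for all kernels, ellipsoid laws minimise the interaction energy among measures with given second moments. The one-dimensional prototype is the minimisation of the $L^2$ norm of a density with given variance \cite{HL}. The problem then reduces to minimising a convex function of a matrix, which for $d=3$ and $s=1$ is the auxiliary function of \cite{MMRSV}. When $G_W$ takes negative values, we deform the isotropic kernel into $W$ and stop just after the first negative values appear. At that stage the minimiser has small components away from the ellipsoid. For $s<d-4$ we use a separate perturbation argument.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes the notation and derives the formula for $G_W$. In Section~\ref{sec:main} we state Theorems~\ref{main} and~\ref{dimension}, prove the positive results, and then construct the counterexamples.

\section{Preliminaries}\label{sec:prelim}

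We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $B=B_1$. Integrals over spheres are with respect to surface measure, unless $d\sigma$ is written. The closed cone of positive semidefinite symmetric $d\times d$ matrices is $\M$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Kernels and their Fourier transforms}
We use the convention $\widehat\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}\,dx$. A \emph{kernel} is a function of the form \eqref{kernel}, with $\Psi$ real, even and continuous, such that
\[
\widehat W(\xi)=(2\pi)^d|\xi|^{s-d}\psi(\xi/|\xi|)\qquad\text{for some }\psi\in L^1(\Sd).
\]
We call the even function $\psi$ the \emph{symbol} of $W$, and we set $\|W\|:=\|\Psi\|_{L^\infty}+\|\psi\|_{L^1}$. For every Schwartz function $\varphi$ we have
\begin{equation}\label{parseval}
\int_{\R^d}W\varphi\,dx=\int_{\Sd}\psi(\omega)\int_0^\infty\widehat\varphi(\rho\omega)\rho^{s-1}\,d\rho\,d\omega.
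\end{equation}
A kernel is \emph{admissible} if $\Psi>0$ and $\psi\ge0$. In this case we put $W(0)=+\infty$. Admissibility is preserved by composition with an invertible linear map. The isotropic kernel $W^0(x)=|x|^{-s}$ has a constant symbol $\psi^0>0$.

A kernel is \emph{smooth} if $\Psi\in C^\infty(\Sd)$. By \cite[Theorem~7.1.18]{Hor} this is equivalent to $\psi\in C^\infty(\Sd)$. Every smooth even function is the symbol of a smooth kernel, and
\begin{equation}\label{symbolbound}
\|\Psi\|_{L^\infty}\le C\|\psi\|_{C^d}.
\end{equation}
Indeed, a dyadic partition of unity in $\xi$ gives $W(x)=\sum_{j\in\mathbb Z}2^{js}K(2^jx)$, where $K$ is a Schwartz function with $|K(x)|\le C\|\psi\|_{C^d}(1+|x|)^{-d}$. By averaging over rotations against a smooth approximate identity on $SO(d)$, every kernel is a limit in $\|\cdot\|$ of smooth kernels. These are admissible if the original kernel is.

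The next lemma estimates the cost of erasing a symbol near a subspace. Fix a smooth function $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\begin{lemma}\label{erase}
Let $V\subset\R^d$ be a subspace of dimension $k\in\{1,\dots,d-1\}$, and write $x=(x',x'')\in V\times V^\perp$. For $0<\delta<1$, the kernel $K_\delta$ with symbol $\eta(|\omega'|/\delta)$ satisfies $\|K_\delta\|\le C\delta^{k-s}$.
\end{lemma}

\begin{proof}
The symbol has $L^1$ norm at most $C\delta^k$. Put $n_\delta(\xi)=(\delta^2|\xi'|^2+|\xi''|^2)^{1/2}$. The function
\[
(2\pi)^{-d}\widehat{K_\delta}(\delta\xi',\xi'')=n_\delta(\xi)^{s-d}\,\eta\big(|\xi'|/n_\delta(\xi)\big)
\]
is homogeneous of degree $s-d$. On its support $n_\delta(\xi)\ge\max\{|\xi'|,|\xi''|\}$, so its restriction to $\Sd$ is bounded in $C^d$, uniformly in $\delta$. Let $L_\delta$ be the kernel having this restriction as its symbol. Then $K_\delta(x)=\delta^kL_\delta(\delta x',x'')$, and \eqref{symbolbound} gives $|K_\delta(x)|\le C\delta^k(\delta|x|)^{-s}$.
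\end{proof}

For an admissible kernel and finite nonnegative measures $\mu,\nu$, let
\[
\E(\mu,\nu):=\iint W(x-y)\,d\mu(x)\,d\nu(y),\qquad \E(\mu):=\E(\mu,\mu).
\]
We recall the standard identity
\begin{equation}\label{energyF}
\E(\mu)=\int_{\Sd}\psi(\omega)\int_0^\infty|\widehat\mu(\rho\omega)|^2\rho^{s-1}\,d\rho\,d\omega\in[0,+\infty].
\end{equation}
To check it, let $\gamma_\ep$ be the Gaussian with $\widehat{\gamma_\ep}(\xi)=e^{-\ep|\xi|^2}$. By \eqref{parseval} the identity holds with $W\ast\gamma_\ep$ on the left and an extra factor $e^{-\ep\rho^2}$ on the right. As $\ep\to0$ the right-hand side converges monotonically. On the left, $W\ast\gamma_\ep\to W$ everywhere and $0\le W\ast\gamma_\ep\le CW$. We conclude by dominated convergence if $\E(\mu)<\infty$, and by Fatou's lemma otherwise.

If $\E(\mu)$ and $\E(\nu)$ are finite, then \eqref{energyF} applied to $\mu+\nu$ shows that $\E(\mu,\nu)$ is finite. Moreover, $\E(\nu-\mu):=\E(\nu)-2\E(\mu,\nu)+\E(\mu)$ is given by \eqref{energyF} with $\widehat\nu-\widehat\mu$ in place of $\widehat\mu$. In particular it is nonnegative.

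\subsection{Ellipsoid laws}
Let $s\ge d-4$. Every one-dimensional marginal of $\beta$ has density
\[
b_s(1-t^2)_+^{(s+1)/2},\qquad b_s=\frac{\Gamma(\frac s2+2)}{\sqrt\pi\,\Gamma(\frac{s+3}2)},
\]
and variance $1/(s+4)$. For $M\in\M$ let $\mu_M$ be the image of $\beta$ under $M^{1/2}$. Then
\begin{equation}\label{muM}
\widehat{\mu_M}(\xi)=j_s\big(\sqrt{M\xi\cdot\xi}\big),\qquad \int x\otimes x\,d\mu_M=\frac M{s+4},
\end{equation}
where $j_s(\rho):=b_s\int_{-1}^1(1-t^2)^{(s+1)/2}\cos(\rho t)\,dt$. The image of $\mu_M$ under a linear map $L$ is therefore $\mu_{LML^T}$, and the ellipsoid laws are exactly the measures $\mu_M$.

If $M$ has rank $k\in\{1,\dots,d-1\}$, then $\mu_M$ is carried by the range of $M$. There it has density $c(1-M^{-1}x\cdot x)_+^{(s+2-k)/2}$. For $d=3$ and $s=1$, ranks three and two give the ellipsoid and semi-ellipsoid laws of \cite{MMRSV}.

\subsection{Fractional integrals and a one-dimensional potential}
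For $\Re a>0$ let $\chi_a(v)=v_+^{a-1}/\Gamma(a)$. This extends to an entire family of nonzero distributions supported in $[0,\infty)$ and homogeneous of degree $a-1$, with $\chi_0=\delta_0$ and $\chi_a'=\chi_{a-1}$; see \cite[Section~3.2]{Hor}. For real $a$,
\begin{equation}\label{chipos}
\chi_a\text{ is a nonnegative distribution if and only if }a\ge0.
\end{equation}
For the necessity, note that a nonnegative $\chi_a$ is a measure, and that $\chi_a([0,r])=r^a\chi_a([0,1])$ must be nondecreasing in $r$. If $m$ is a locally integrable function whose support is bounded from below, its Riemann--Liouville integral is $\RL^am:=\chi_a\ast m$. The restriction of $\RL^am$ to $(-\infty,y)$ depends only on that of $m$.

Define $w_s(\tau):=(\tau-1)\tau^{s/2-1}$ for $\tau\ge1$, and $w_s(\tau):=0$ for $\tau<1$.

\begin{lemma}\label{oneD}
Let $0<s<1$ and $u_s(t):=\int_{-1}^1|t-v|^{-s}(1-v^2)^{(s+1)/2}\,dv$. Then $u_s(0)=\frac{(s+1)\pi}{2\cos(\pi s/2)}$ and
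\[
u_s(t)=u_s(0)\Big(1-st^2+\frac{\sqrt\pi}{\Gamma(s/2)}\,|t|\,\big(\RL^{(1-s)/2}w_s\big)(t^2)\Big),\qquad t\in\R.
\]
In particular $u_s(t)\ge u_s(0)(1-st^2)$, with equality for $|t|\le1$.
\end{lemma}

\begin{proof}
The value $u_s(0)$ is a Beta integral. Consider the even continuous function
\[
U(t):=\int_{-1}^1|t-v|^{-s}(1-v^2)^{(s-1)/2}\,dv.
\]
It is constant on $[-1,1]$, by the classical formula for the Riesz equilibrium measure of an interval \cite{PS}. For $t>1$, the substitution $v=(1+t\tilde v)/(t+\tilde v)$ in the integral for $U'(t)$ gives $U'(t)=-c(t^2-1)^{-(s+1)/2}$. Since $U$ vanishes at infinity,
\[
U(t)=c\int_{\max\{1,t^2\}}^\infty k(\lambda)\,d\lambda,\qquad k(\lambda):=(\lambda-1)^{-(s+1)/2}\lambda^{-1/2}.
\]
Now $(1-v^2)_+^{(s+1)/2}=\frac{s+1}2\int_0^1(R-v^2)_+^{(s-1)/2}\,dR$. By scaling and Fubini's theorem,
\[
u_s(t)=\frac{s+1}2\int_0^1U(t/\sqrt R)\,dR=c\int_1^\infty k(\lambda)\Big(1-\frac{t^2}\lambda\Big)_+d\lambda.
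\]
Write $(1-t^2/\lambda)_+=1-t^2/\lambda+(t^2/\lambda-1)_+$. The first two terms give the Beta integrals
\[
\int_1^\infty k(\lambda)\,d\lambda=\frac{\Gamma(\frac{1-s}2)\Gamma(\frac s2)}{\sqrt\pi},\qquad \int_1^\infty\frac{k(\lambda)}\lambda\,d\lambda=s\int_1^\infty k(\lambda)\,d\lambda.
\]
The third contributes only if $|t|>1$. The substitution $\tau=t^2/\lambda$ turns it into
\[
|t|\int_1^{t^2}(t^2-\tau)^{-(s+1)/2}w_s(\tau)\,d\tau=\Gamma(\tfrac{1-s}2)\,|t|\,\big(\RL^{(1-s)/2}w_s\big)(t^2).\qedhere
\]
\end{proof}

\subsection{The representation of \texorpdfstring{$W\ast\beta$}{the potential}}
In this subsection $s\ge d-4$, and kernels are not subject to any sign condition. We have $\beta(B_r(x))\le Cr^{\min\{d,(d+s+2)/2\}}$ for all $x$ and $r$, and the exponent is larger than $s$. Hence $W\ast\beta$ is continuous on $\R^d$ and bounded by $C\|\Psi\|_{L^\infty}$. Set
\[
c_s:=2^{s-1}\Gamma(\tfrac s2)\Gamma(\tfrac s2+2),\qquad \kappa_s:=\frac{\sqrt\pi\,c_s}{\Gamma(s/2)},
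\]
and
\begin{equation}\label{QG}
Q_W(x):=c_s\int_{\Sd}\big(1-s(x\cdot\omega)^2\big)\psi(\omega)\,d\omega,\qquad G_W:=W\ast\beta-Q_W.
\end{equation}
The function $G_W$ is continuous, depends linearly on $W$, and satisfies
\begin{equation}\label{Gbound}
|G_W(x)|\le C\|W\|(1+|x|^2).
\end{equation}

Let $\psi$ be smooth and even. For $e\in\Sd$ and $0\le u<1$ put
\[
n_e(u):=\int_{\Sd\cap e^\perp}\psi\big(\sqrt{1-u}\,e+\sqrt u\,\theta\big)\,d\theta.
\]
This is a smooth even function of $\sqrt u$. It is therefore smooth in $u\in[0,1)$, with all $u$-derivatives continuous in $(e,u)$. Let $p:=(d-3)/2$, and define $m_e(u):=u^pn_e(u)$ on $(0,1)$ and $m_e:=0$ elsewhere. For $\Re a>0$ and $0<v<1$,
\begin{equation}\label{H}
(\RL^am_e)(v)=v^{a+p}H_a(e,v),\qquad H_a(e,v):=\frac1{\Gamma(a)}\int_0^1(1-\lambda)^{a-1}\lambda^pn_e(\lambda v)\,d\lambda.
\end{equation}
Separate the two endpoints of this integral by a cut-off function, and integrate by parts repeatedly near $\lambda=1$. This extends $H_a(e,v)$ to a continuous function on $\mathbb C\times\Sd\times[0,1)$ which is entire in $a$. By analytic continuation, the first identity in \eqref{H} holds on $(0,1)$ for every $a$, and
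\begin{equation}\label{H0}
H_a(e,0)=\frac{\Gamma(p+1)}{\Gamma(p+1+a)}\,|\mathbb S^{d-2}|\,\psi(e).
\end{equation}
We shall take $a=(1-s)/2$, for which $p+1+a=(d-s)/2>0$.

\begin{prop}\label{formula}
Let $s\ge d-4$. For every kernel $W$ we have $G_W=0$ on $\overline B$. If $W$ is smooth, $e\in\Sd$, $r>1$ and $y:=1-r^{-2}$, then
\begin{equation}\label{Gformula}
G_W(re)=\kappa_s\,r^2\int_0^y(y-v)(1-v)^{s/2-1}\big(\RL^{(1-s)/2}m_e\big)(v)\,dv.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{Gbound} we may assume that $W$ is smooth. We keep $\psi$ fixed and replace $s$ by a complex parameter $z$ with $0<\Re z<d$. Let $Q_z$ be the resulting polynomial in \eqref{QG}. Let $\widetilde G_z$ be the resulting right-hand side of \eqref{Gformula}, extended by zero to $\overline B$. By \eqref{H}, the function $Q_z(x)+\widetilde G_z(x)$ is continuous in $(z,x)$ and holomorphic in $z$. We claim that for $\varphi\in C_c^\infty(\R^d)$
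\begin{equation}\label{claim}
\int_{\Sd}\psi(\omega)\int_0^\infty j_z(\rho)\widehat\varphi(\rho\omega)\rho^{z-1}\,d\rho\,d\omega=\int_{\R^d}(Q_z+\widetilde G_z)\varphi\,dx.
\end{equation}
For $z=s$ the left-hand side is $\int(W\ast\beta)\varphi\,dx$, by \eqref{parseval} applied to $\beta\ast\varphi$. So the claim implies the proposition.

Both sides of \eqref{claim} are holomorphic in the strip, and it suffices to consider real $z\in(0,1)$. (It does not matter that $j_z(|\xi|)$ may fail to be the Fourier transform of a measure on $\R^d$.) For such $z$ the function $j_z(\rho)\rho^{z-1}$ is integrable, and the left-hand side equals
\[
\int_{\R^d}\varphi(x)\int_{\Sd}\psi(\omega)h_z(x\cdot\omega)\,d\omega\,dx,\qquad h_z(t):=\int_0^\infty j_z(\rho)\cos(\rho t)\rho^{z-1}\,d\rho.
\]
The improper integral $\int_0^\infty\cos(\rho t)\rho^{z-1}d\rho$ equals $\Gamma(z)\cos(\pi z/2)|t|^{-z}$, and its partial integrals are bounded by $C|t|^{-z}$. Hence $h_z=\Gamma(z)\cos(\pi z/2)\,b_zu_z$. With $a=(1-z)/2$, Lemma~\ref{oneD} and the duplication formula give
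\[
h_z(t)=c_z(1-zt^2)+\kappa_z|t|(\RL^aw_z)(t^2).
\]
The first term produces $Q_z$. The second contributes nothing if $|x|\le1$. If $x=re$ with $r>1$, write $\omega=\pm(\sqrt{1-u}\,e+\sqrt u\,\theta)$, so that $d\omega=\frac12u^p(1-u)^{-1/2}du\,d\theta$ on each hemisphere. The contribution of the second term becomes
\[
\kappa_z\,r\int_0^1(\RL^aw_z)\big(r^2(1-u)\big)\,m_e(u)\,du.
\]
The substitution $\tau=r^2(1-v)$ in the definition of $\RL^aw_z$ gives
\[
(\RL^aw_z)\big(r^2(1-u)\big)=r\int_0^y\chi_a(v-u)(y-v)(1-v)^{z/2-1}\,dv.
\]
By Fubini's theorem the contribution is $\widetilde G_z(x)$, which proves \eqref{claim}.
\end{proof}

We record three consequences for smooth kernels.
\begin{itemize}
\item[(G1)] For $|x|>1$, the value $G_W(x)$ depends only on the restriction of $\psi$ to the cap $\Sigma(x):=\{\omega\in\Sd:\ \omega\cdot x\ge1\}$. Indeed, this cap corresponds to $0\le u\le y$.
\item[(G2)] If $\psi>0$, there is $r>1$ such that $G_W(x)>0$ for $1<|x|\le r$. This follows from \eqref{H0} and the continuity of $H_a$.
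\item[(G3)] For the isotropic kernel, $H_{(1-s)/2}$ is a positive constant. Hence $G_{W^0}(x)/|x|^2$ is a positive increasing function of $|x|>1$.
\end{itemize}

\section{Main results}\label{sec:main}

For an admissible kernel and $M\in\M\setminus\{0\}$ we define
\begin{equation}\label{T}
T(M)=T_W(M):=2s\,c_s\int_{\Sd}\frac{\omega\otimes\omega}{(M\omega\cdot\omega)^{1+s/2}}\,\psi(\omega)\,d\omega.
\end{equation}
If $M$ is singular this integral may diverge. The matrix inequality $T(M)\le\Id$ is understood to include its absolute convergence.

We call a subset of $\R^d$ \emph{ellipsoidal} if it has the form $L(S)$, where $L:\R^n\to\R^d$ is linear, $n\ge2$, and $S\subset\R^n$ is rotation invariant. This includes centred ellipsoids of any dimension, ellipsoidal surfaces, and unions of homothetic shells.

\begin{theorem}\label{main}
Let $d\ge2$ and $0<s<d$.
\begin{enumerate}
\item[(a)] Suppose that $d-4\le s\le5$ or $s\ge d-1$. For every admissible kernel there is exactly one $M\in\M\setminus\{0\}$ such that
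\begin{equation}\label{KKT}
T(M)\le\Id,\qquad T(M)M=M,
\end{equation}
and the ellipsoid law $\mu_M$ is the unique minimiser of $I$.
\item[(b)] Suppose that $s\ge d-4$ and $5<s<d-1$. For every $\ep>0$ and $N\geq 1$ there is a smooth admissible kernel, with $\psi>0$ and $|\Psi-1|<\ep$, for which the support of the minimiser has more than $N$ connected components and is not ellipsoidal.
\item[(c)] Suppose that $s<d-4$. For all sufficiently small $\ep\ne0$, the profile
\[
\Psi(\theta)=1+\ep\Big(\sum_{i=1}^d\theta_i^4-\frac3{d+2}\Big)
\]
defines a smooth admissible kernel with $\psi>0$, for which the support of the minimiser is not ellipsoidal.
\end{enumerate}
\end{theorem}

Every pair $(d,s)$ falls under exactly one of the three cases. The second theorem describes the degenerate minimisers in case (a).

\begin{theorem}\label{dimension}
In the setting of Theorem~\textnormal{\ref{main}(a)}, let $k$ be the rank of $M$.
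\begin{enumerate}
\item[(a)] We have $k>s$. Every integer in $(s,d]$ is the value of $k$ for some smooth admissible kernel.
\item[(b)] If $\psi$ is bounded below by a positive constant, then either $k=d$, or $k=d-1$ and $s<d-3$. Whenever $s<d-3$, the second alternative occurs for some smooth admissible kernel with $\psi>0$.
\end{enumerate}
\end{theorem}

Section~\ref{sub:exist} collects the standard variational facts. Theorem~\ref{main}(a) is proved in Section~\ref{sub:pos} and Theorem~\ref{dimension} in Section~\ref{sub:dim}. Sections~\ref{sub:large} and~\ref{sub:small} contain the counterexamples.

\subsection{Existence, uniqueness and stability of the minimiser}\label{sub:exist}
It will be useful to allow a general quadratic confinement. For an admissible kernel and a positive definite symmetric matrix $A$, let
\[
I_{W,A}(\mu):=\E(\mu)+\int Ax\cdot x\,d\mu,\qquad P_\mu(x):=(W\ast\mu)(x)+\tfrac12Ax\cdot x,\qquad C_\mu:=\int P_\mu\,d\mu.
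\]
If $I_{W,A}$ is finite at $\mu$ and $\nu$, then
\begin{equation}\label{expand}
I_{W,A}(\nu)-I_{W,A}(\mu)=2\int(P_\mu-C_\mu)\,d\nu+\E(\nu-\mu).
\end{equation}
The next result is well known for more regular kernels \cite{MRS,CMMRSV2,FMMRSV}. We include the short proof.

\begin{prop}\label{exist}
The functional $I_{W,A}$ has a unique minimiser $\mu$ in $\mathcal P(\R^d)$. It has compact support, and
\begin{align}
P_\mu(x)&\le C_\mu\quad\text{for every }x\in\supp\mu,\label{EL1}\\
\int P_\mu\,d\nu&\ge C_\mu\quad\text{for every }\nu\in\mathcal P(\R^d)\text{ with }I_{W,A}(\nu)<\infty.\label{EL2}
\end{align}
\end{prop}

\begin{proof}
The functional is not identically $+\infty$, is narrowly lower semicontinuous, and has tight sublevel sets. So a minimiser $\mu$ exists. Applying \eqref{expand} to $\mu+t(\nu-\mu)$ and letting $t\to0^+$ gives \eqref{EL2}. Taking for $\nu$ the normalised restrictions of $\mu$, we find that $P_\mu=C_\mu$ holds $\mu$-a.e. Since $P_\mu$ is lower semicontinuous, \eqref{EL1} follows, and it implies that $\supp\mu$ is bounded. If $\nu$ is another minimiser, then $\E(\nu-\mu)=0$ by \eqref{expand} and \eqref{EL2}. The real-analytic function $\widehat\nu-\widehat\mu$ then vanishes on a set of positive measure, so $\nu=\mu$.
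\end{proof}

\begin{lemma}\label{stable}
Let $W_n,W$ be admissible kernels with $\Psi_n\to\Psi$ uniformly, and let $A_n\to A$ be positive definite. Then the minimisers $\mu_n$ of $I_{W_n,A_n}$ converge narrowly to the minimiser $\mu$ of $I_{W,A}$. If $Z$ is a closed set on which $P_\mu>C_\mu$, then $Z\cap\supp\mu_n=\emptyset$ for large $n$.
\end{lemma}

\begin{proof}
The ratios $W_n(x)/W(x)$ and $(A_nx\cdot x)/(Ax\cdot x)$ tend to $1$ uniformly in $x\neq0$. Hence $(\mu_n)$ is a minimising sequence for $I_{W,A}$, and it converges to $\mu$ by uniqueness. The two terms of $I_{W,A}$ are lower semicontinuous and their sum converges, so each of them converges. Consequently the constants $C_{\mu_n}$, computed with $W_n$ and $A_n$, tend to $C_\mu$.

Suppose that $x_n\in Z\cap\supp\mu_n$ along a subsequence. By \eqref{EL1},
\[
(W_n\ast\mu_n)(x_n)+\tfrac12A_nx_n\cdot x_n\le C_{\mu_n}.
\]
So $(x_n)$ is bounded and has a limit point $x\in Z$. Since $W$ is nonnegative and lower semicontinuous, we obtain $P_\mu(x)\le C_\mu$, a contradiction.
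\end{proof}

\subsection{The range where the ellipsoid law holds}\label{sub:pos}
We first minimise $I$ among ellipsoid laws. Let $s\ge d-4$ and let $W$ be admissible. Define
\[
g(M)=g_W(M):=4c_s\int_{\Sd}\frac{\psi(\omega)}{(M\omega\cdot\omega)^{s/2}}\,d\omega,\qquad f(M):=g(M)+\tr M,
\]
for $M\in\M$, with $g(0)=+\infty$. By \eqref{energyF} and \eqref{muM}, $\E(\mu_M)$ is a fixed multiple of $g(M)$. By Proposition~\ref{formula}, $\E(\beta)=\int Q_W\,d\beta=g(\Id)/(s+4)$. Therefore
\begin{equation}\label{Iell}
\E(\mu_M)=\frac{g(M)}{s+4},\qquad I(\mu_M)=\frac{f(M)}{s+4}.
\end{equation}
If $g(M)<\infty$ and $M'\in\M$, monotone convergence gives
\begin{equation}\label{deriv}
\lim_{t\to0^+}\frac{g(M)-g(M+tM')}t=2s\,c_s\int_{\Sd}\frac{M'\omega\cdot\omega}{(M\omega\cdot\omega)^{1+s/2}}\,\psi(\omega)\,d\omega.
\end{equation}
The right-hand side is $\tr(T(M)M')$ when \eqref{T} converges. For positive definite symmetric $L$, \eqref{Iell} gives $g_{W\circ L}(M)=g_W(LML)$. Together with \eqref{deriv} this yields
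\begin{equation}\label{covariance}
T_{W\circ L}(M)=L\,T_W(LML)\,L
\end{equation}
whenever either side converges.

\begin{lemma}\label{matrix}
The function $f$ has a unique minimiser in $\M$, and this minimiser is the only solution of \eqref{KKT} in $\M\setminus\{0\}$.
\end{lemma}

\begin{proof}
The function $f$ is coercive, finite at $\Id$, and lower semicontinuous by Fatou's lemma. Two distinct quadratic forms differ almost everywhere on $\Sd$, so $f$ is strictly convex where it is finite. Hence it has a unique minimiser $M$, and $M\ne0$.

By \eqref{deriv} with $M'=\Id$, the integral $T(M)$ converges. By \eqref{deriv} with general $M'$, we get $T(M)\le\Id$. Differentiating $f(tM)$ at $t=1$ gives $\tr((\Id-T(M))M)=0$. Both factors are positive semidefinite, so their product vanishes.

Conversely, let $M$ satisfy \eqref{KKT}. Then $g(M)<\infty$, and the convexity of $t\mapsto t^{-s/2}$ gives, for all $M'\in\M$,
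\[
f(M')\ge f(M)+\tr\big((\Id-T(M))(M'-M)\big)\ge f(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{main}(a)}]
The first two steps show that $G_W\ge0$ on $\R^d$ for every admissible kernel.
\smallskip

\noindent\textit{Step 1: The sign of $G_W$ for $d-4\le s\le5$.}
By \eqref{Gbound} we may assume that $W$ is smooth. Fix $r>1$ and $e\in\Sd$. Let $a=(1-s)/2$ and $F_j:=\RL^{a+j}m_e$. By \eqref{H}, the functions $F_j$ are continuous on $(0,1)$, $F_{j+1}'=F_j$, and $F_1(0^+)=F_2(0^+)=0$. By \eqref{chipos}, $F_1\ge0$ if $s\le3$, and $F_2\ge0$ if $s\le5$.

The weight in \eqref{Gformula} is
\[
\vartheta(v):=(y-v)(1-v)^{s/2-1}=r^{-s}w_s\big(r^2(1-v)\big),\qquad 0\le v\le y.
\]
For $\tau>1$ we have
\[
w_s'(\tau)=\tau^{s/2-2}\big(\tfrac s2(\tau-1)+1\big),\qquad w_s''(\tau)=\big(\tfrac s2-1\big)\tau^{s/2-3}\big(\tfrac s2(\tau-1)+2\big).
\]
Thus $\vartheta'\le0$, and $\vartheta''\ge0$ if $s\ge2$. Since $\vartheta(y)=0$, integration by parts gives
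\[
\int_0^y\vartheta F_0\,dv=-\int_0^y\vartheta'F_1\,dv=-\vartheta'(y)F_2(y)+\int_0^y\vartheta''F_2\,dv.
\]
The middle expression is nonnegative if $s\le3$, and the last one is nonnegative if $3<s\le5$.
\smallskip

\noindent\textit{Step 2: The sign of $G_W$ for $s\ge d-1$.}
Let $q:=s-d+1\in[0,1)$. The density of $\beta$ is $c(1-|x|^2)_+^{(q+1)/2}$. In polar coordinates centred at $x$,
\[
(W\ast\beta)(x)=\frac c2\int_{\Sd}\Psi(\theta)\int_\R|t|^{-q}\big(D-(t-x\cdot\theta)^2\big)_+^{(q+1)/2}\,dt\,d\theta,
\]
where $D:=1-|x|^2+(x\cdot\theta)^2$. The inner integral equals $D\,u_q(x\cdot\theta/\sqrt D)$ if $D>0$, and it vanishes if $D\le0$. In both cases it is at least
\[
u_q(0)\big(D-q(x\cdot\theta)^2\big),
\]
with equality if $|x|<1$. For $q>0$ this follows from Lemma~\ref{oneD}, and for $q=0$ the function $u_0$ is constant. Since $\Psi>0$, the potential $W\ast\beta$ lies above a quadratic polynomial with which it agrees on $B$. By Proposition~\ref{formula} this polynomial is $Q_W$.
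\smallskip

\noindent\textit{Step 3: Ellipsoid laws are optimal for given second moments.}
Let $\mu\in\mathcal P(\R^d)$ have $I(\mu)<\infty$. We claim that
\begin{equation}\label{moment}
\E(\mu)\ge\E(\mu_M),\qquad\text{where }M:=(s+4)\int x\otimes x\,d\mu.
\end{equation}
Suppose first that $M=\Id$. Then $\mu$ and $\beta$ have the same second moments, and by the previous steps
\[
\E(\mu,\beta)\ge\int Q_W\,d\mu=\int Q_W\,d\beta=\E(\beta).
\]
Hence $\E(\mu)-\E(\beta)=2(\E(\mu,\beta)-\E(\beta))+\E(\mu-\beta)\ge0$. If $M$ is invertible, apply this to the admissible kernel $W\circ M^{1/2}$ and to the image of $\mu$ under $M^{-1/2}$. In general, the matrix associated with $\mu\ast\gamma_\ep$ is $M+2(s+4)\ep\,\Id$, which is invertible. By \eqref{energyF} and \eqref{Iell},
\[
\E(\mu)\ge\E(\mu\ast\gamma_\ep)\ge\frac{g(M+2(s+4)\ep\,\Id)}{s+4}.
\]
Monotone convergence as $\ep\to0^+$ gives \eqref{moment}.

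Now let $\mu$ be the minimiser of $I$. By \eqref{moment} and \eqref{muM} we have $I(\mu)\ge I(\mu_M)$, so $\mu=\mu_M$ by uniqueness. By \eqref{Iell} the matrix $M$ minimises $f$, and Lemma~\ref{matrix} completes the proof.
\end{proof}

\subsection{The loss of dimension}\label{sub:dim}

\begin{proof}[Proof of Theorem~\textnormal{\ref{dimension}}]
If $k\le s$, then $\mu_M$ is either a Dirac mass or has a density bounded below near the origin of a $k$-dimensional subspace. Since $W\ge c|x|^{-s}$, its energy would be infinite. Hence $k>s$.

Suppose that $\psi\ge c>0$ and $k<d$. Let $\omega'$ be the projection of $\omega$ onto the range of $M$. The convergence of $T(M)$ implies $\int_{\Sd}|\omega'|^{-s-2}d\omega<\infty$, that is,
\begin{equation}\label{rankbound}
k>s+2.
\end{equation}
Since $s\ge d-4$, this forces $k=d-1$ and $s<d-3$.

It remains to construct the examples. The isotropic kernel gives $k=d$, by symmetry. Let $k$ be an integer with $s<k<d$, write $x=(x',x'')\in\R^k\times\R^{d-k}$, and let $\Pi$ be the orthogonal projection onto $\R^k\times\{0\}$. Suppose that $W$ is admissible and invariant under $O(k)\times O(d-k)$, and that $T(\Pi)$ converges. By symmetry,
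\[
T(\Pi)=t_1\Pi+t_2(\Id-\Pi)\qquad\text{with }t_1,t_2>0.
\]
Since $T(\alpha\Pi)=\alpha^{-1-s/2}T(\Pi)$ for $\alpha>0$,
\begin{equation}\label{flat}
\text{the solution of \eqref{KKT} is a multiple of }\Pi\quad\Longleftrightarrow\quad t_2\le t_1.
\end{equation}
By \eqref{covariance}, passing to the kernel $W(x',\lambda x'')$ replaces $(t_1,t_2)$ by $(t_1,\lambda^2t_2)$. For small $\lambda>0$ the new kernel therefore has a minimiser of rank $k$.

If $k>s+2$, we can start from $W=W^0$, and the new kernel has a strictly positive symbol. This completes (b). For any $k>s$ we can start from the kernel with symbol $\psi^0\big(1-\eta(|\omega'|/\delta)\big)$. It is admissible for small $\delta$ by Lemma~\ref{erase}, and $T(\Pi)$ converges because the symbol vanishes near $\{\omega'=0\}$. This completes (a).
\end{proof}

\begin{remark}[A test for a given subspace]
Assume \eqref{range}, and let $V$ be a subspace of dimension greater than $s$. Let $M_V$ minimise $f$ among matrices in $\M$ with range in $V$. By \eqref{Iell}, it depends only on the restriction of $W$ to $V$. Scaling gives $\tr((\Id-T(M_V))M_V)=0$ whenever $T(M_V)$ converges. Hence the minimiser of $I$ is carried by $V$ if and only if $T(M_V)\le\Id$.
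\end{remark}

\begin{example}[Collapse with a strictly positive Fourier transform]
Let $d-4\le s<d-3$ and $s\le5$, and consider
\[
W(x)=(x_1^2+\dots+x_{d-1}^2+\lambda^2x_d^2)^{-s/2},\qquad\lambda>0.
\]
For the isotropic kernel and $k=d-1$ we have, with a common constant $c$,
\[
t_1=\frac c{d-1}\int_0^\pi\sin^{d-2-s}\alpha\,d\alpha,\qquad t_2=c\int_0^\pi\cos^2\alpha\,\sin^{d-4-s}\alpha\,d\alpha=\frac{d-1}{d-3-s}\,t_1.
\]
By \eqref{flat} and symmetry, the minimiser for $W$ is carried by $\{x_d=0\}$ if and only if
\[
\lambda^2\le\frac{d-3-s}{d-1}.
\]
So the restriction $s\ge d-3$ in \cite[Theorem~1.1]{FMMRSV} is necessary for non-degeneracy.
\end{example}

\begin{example}[Axisymmetric Coulomb kernels in $\R^3$]
Let $d=3$ and $s=1$, and let $W$ be smooth and admissible with $\Psi(\theta)=F(\theta_3)$. We claim that the minimiser is degenerate if and only if
\begin{equation}\label{axi}
\widehat W(e_3)=0\qquad\text{and}\qquad 2F''(0)\le3F(0).
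\end{equation}
Write $\psi(\omega)=\zeta(\omega_3)$. By symmetry and Theorem~\ref{dimension}(a), a singular $M$ must be a multiple of the projection $\Pi$ onto $\{x_3=0\}$. The integral $T(\Pi)$ converges exactly when $\zeta(1)=0$. In that case $t_2\le t_1$ reads
\[
2\int_0^\pi\frac{\zeta(\cos\alpha)}{\sin^2\alpha}\,d\alpha\le3\int_0^\pi\zeta(\cos\alpha)\,d\alpha.
\]
For $s=1$, \eqref{parseval} says that $\Psi(\theta)=\pi\int_{\mathbb S^2\cap\theta^\perp}\psi$. Thus $F(t)=2\pi\int_0^\pi\zeta(\sqrt{1-t^2}\cos\alpha)\,d\alpha$. When $\zeta(1)=0$, an integration by parts gives
\[
F''(0)=-2\pi\int_0^\pi\zeta'(\cos\alpha)\cos\alpha\,d\alpha=2\pi\int_0^\pi\frac{\zeta(\cos\alpha)}{\sin^2\alpha}\,d\alpha,
\]
which proves the claim. The collapsing profile $4+3t^2+3t^4$ of \cite[Example~3.4]{MMRSV} is a case of equality in \eqref{axi}. The profile $1+t^2$ of \cite{CMMRSV2}, which does not collapse, violates the inequality.
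\end{example}

\subsection{The failure of the law for \texorpdfstring{$5<s<d-1$}{5<s<d-1}}\label{sub:large}
The assumption $s>5$ enters only through the following lemma.

\begin{lemma}\label{negative}
Let $s>5$ and $0<y<1$. There is a nonnegative $m\in C_c^\infty((0,1))$, supported in any prescribed neighbourhood of $y$, such that
\[
\ell(m):=\int_0^y(y-v)(1-v)^{s/2-1}\big(\RL^{(1-s)/2}m\big)(v)\,dv<0.
\]
\end{lemma}

\begin{proof}
Let $a=(1-s)/2$, so that $a+2<0$. By \eqref{chipos} there is a nonnegative $b\in C_c^\infty(\R)$ with $(\RL^{a+2}b)(0)<0$. The function $\RL^ab$ is smooth and vanishes to the left of $\supp b$. For $b_\lambda(v):=b((v-y)/\lambda)$, homogeneity gives $(\RL^ab_\lambda)(y+\lambda t)=\lambda^a(\RL^ab)(t)$. Hence
\[
\lim_{\lambda\to0^+}\frac{\ell(b_\lambda)}{\lambda^{a+2}}=(1-y)^{s/2-1}\int_{-\infty}^0(-t)(\RL^ab)(t)\,dt=(1-y)^{s/2-1}(\RL^{a+2}b)(0)<0.
\]
Take $m=b_\lambda$ with $\lambda$ small.
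\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{main}(b)}]
We may assume that $N$ is an integer. Let $O$ be the rotation by $\pi/N$ in the $x_1x_2$-plane, and let $p_j:=O^je_1$ for $j=1,\dots,2N$. Thus $p_{j+N}=-p_j$. Fix $\varrho\in(0,1)$ such that the balls $B_\varrho(p_j)$ are pairwise disjoint.
\smallskip

\noindent\textit{Step 1: A class of kernels for which $G_W$ can be negative only near the points $p_j$.}
For $0<\ep_0<1$ let $\mathcal C$ be the convex set of smooth $O$-invariant kernels such that
\[
\psi\ge0,\qquad \psi=\psi^0\text{ outside }\bigcup_jB_{\varrho/2}(p_j),\qquad\|W-W^0\|<\ep_0.
\]
All of them are admissible. We claim that, if $\ep_0$ is small, every $W\in\mathcal C$ satisfies
\begin{equation}\label{local}
G_W(x)>0\qquad\text{for }x\notin\overline B\cup\bigcup_jB_\varrho(p_j).
\end{equation}
For $|x|^2\ge1+\varrho^2/4$ we have $G_{W^0}(x)\ge c(1+|x|^2)$ by (G3), and we apply \eqref{Gbound} to $W-W^0$. For the remaining points $x$, every $\omega\in\Sigma(x)$ satisfies $|x-\omega|^2\le|x|^2-1<\varrho^2/4$. Hence $\psi=\psi^0$ on $\Sigma(x)$, and $G_W(x)=G_{W^0}(x)>0$ by (G1).
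\smallskip

\noindent\textit{Step 2: A kernel $W^1\in\mathcal C$ for which $G_{W^1}$ takes a negative value.}
Let $W^\flat$ be the kernel with symbol
\[
\psi^\flat(\omega):=\psi^0\Big(1-\sum_{j=1}^N\eta\Big(\frac{|\omega-(\omega\cdot p_j)p_j|}\delta\Big)\Big).
\]
For small $\delta$ the $j$-th term of the sum is supported in $B_{\varrho/2}(p_j)\cup B_{\varrho/2}(-p_j)$. By Lemma~\ref{erase}, $\|W^\flat-W^0\|\le CN\delta^{d-1-s}$. Since $s<d-1$, we can fix $\delta$ so that $W^\flat\in\mathcal C$.

Choose $r_0>1$ so close to $1$ that the cap $\Sigma(r_0p_1)$ lies in $B_{\varrho/2}(p_1)$ and $\psi^\flat$ vanishes on it. Then $G_{W^\flat}(r_0p_1)=0$ by (G1). Take $m$ from Lemma~\ref{negative} with $y=1-r_0^{-2}$, put $n(u):=u^{-(d-3)/2}m(u)$, and let $W^\sharp$ be the smooth $O$-invariant kernel with symbol
\[
\psi^\sharp(\omega):=\sum_{j=1}^Nn\big(1-(\omega\cdot p_j)^2\big)\ge0.
\]
If $\supp m$ is close enough to $y$, the $j$-th term is again supported in $B_{\varrho/2}(p_j)\cup B_{\varrho/2}(-p_j)$. The function $m_{p_1}$ associated with $\psi^\sharp$ then equals $|\mathbb S^{d-2}|\,m$ on $(0,y)$. By \eqref{Gformula}, $G_{W^\sharp}(r_0p_1)<0$. For small $\ep_1>0$, the kernel $W^1:=W^\flat+\ep_1W^\sharp$ belongs to $\mathcal C$ and satisfies $G_{W^1}(r_0p_1)<0$.
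\smallskip

\noindent\textit{Step 3: Mass appears away from the ball.}
For $t\in[0,1]$ set
\[
W^t:=(1-t)W^0+tW^1\in\mathcal C,\qquad G^t:=G_{W^t},\qquad A_t:=T_{W^t}(\Id).
\]
The matrix $A_t$ is positive definite and commutes with $O$. Let $\mu^t$ be the minimiser of $I^t:=I_{W^t,A_t}$. It is $O$-invariant by uniqueness. By \eqref{QG} and \eqref{T}, $Q_{W^t}(x)+\frac12A_tx\cdot x$ is constant. So for the functional $I^t$ we have $P_\beta-C_\beta=G^t$, and \eqref{expand} gives
\begin{equation}\label{compare}
I^t(\mu^t)-I^t(\beta)\ge2\int G^t\,d\mu^t.
\end{equation}
Let $t_*$ be the largest $t\in[0,1]$ such that $G^t\ge0$ on $\R^d$. It exists by (G3), and $t_*<1$ by Step~2. By \eqref{compare}, $\mu^{t_*}=\beta$.

Fix $\bar t\in(t_*,1)$. The symbol of $W^{\bar t}$ is strictly positive, so by (G2) there is $\bar r>1$ with $G^{\bar t}>0$ on $\{1<|x|\le\bar r\}$. Since $G^t$ is affine in $t$, (G3) gives
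\begin{equation}\label{collar}
G^t(x)>0\qquad\text{for }1<|x|\le\bar r,\quad0\le t\le\bar t.
\end{equation}
Put $U_j:=B_\varrho(p_j)\setminus\overline{B_{\bar r}}$, and let $t_*<t\le\bar t$. The function $G^t$ is negative on some ball, so $\beta$ violates \eqref{EL2} and is not the minimiser of $I^t$. By \eqref{compare}, $\int G^t\,d\mu^t<0$. By \eqref{local} and \eqref{collar}, the set $\{G^t<0\}$ is contained in $\bigcup_jU_j$. Hence $\supp\mu^t$ meets one of the sets $U_j$, and by $O$-invariance it meets all of them.
\smallskip

\noindent\textit{Step 4: The support is disconnected.}
The open sets $B_{\bar r},U_1,\dots,U_{2N}$ are pairwise disjoint. Let $Z$ be the complement of their union. By \eqref{local} and \eqref{collar}, $G^{t_*}>0$ on $Z$. We apply Lemma~\ref{stable} as $t\to t_*^+$, recalling that $\mu^{t_*}=\beta$. It shows that for $t>t_*$ close to $t_*$, the support of $\mu^t$ avoids $Z$ and meets $B_{\bar r}$. Fix such a $t<\bar t$. Then $\supp\mu^t$ has at least $2N+1$ connected components.

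An ellipsoidal set is a union of connected sets that are symmetric about the origin. A component of $\supp\mu^t$ that meets $U_1$ is contained in $U_1$, which is disjoint from $-U_1$. So $\supp\mu^t$ is not ellipsoidal.

Finally we restore the confinement $|x|^2$. The image of $\mu^t$ under $A_t^{1/2}$ minimises \eqref{energy} for the kernel $W^t\circ A_t^{-1/2}$. Multiplying a kernel by a positive constant only dilates the minimiser. Write $A_0=\alpha_0\Id$, so that $|A_t-\alpha_0\Id|\le C\ep_0$. The kernel $\alpha_0^{-s/2}\,W^t\circ A_t^{-1/2}$ is smooth and admissible, has a strictly positive symbol, and its profile is within $C\ep_0$ of $1$. Choosing $\ep_0$ small at the outset completes the proof.
\end{proof}

\begin{remark}[What remains true for large $s$]
Let $s\ge d-3$, and let $W$ be smooth and admissible with $\psi>0$. The argument leading to \eqref{rankbound} shows that the solution $M$ of \eqref{KKT} is invertible, so $T(M)=\Id$. For $\widetilde W:=W\circ M^{1/2}$, \eqref{covariance} gives $T_{\widetilde W}(\Id)=M$. Therefore
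\[
(W\ast\mu_M)(x)+\tfrac12|x|^2=\text{const}+G_{\widetilde W}(M^{-1/2}x).
\]
By (G2) and \eqref{expand}, $\mu_M$ always minimises $I$ among measures supported in a slightly larger ellipsoid. By \eqref{expand} and \eqref{EL2}, it is the global minimiser if and only if the right-hand side of \eqref{Gformula}, computed for $\widetilde W$, is nonnegative for all $e$ and $r$. This gives a criterion for each individual kernel, in particular for Coulomb kernels in dimension $d\ge8$.
\end{remark}

\subsection{The failure of the law for \texorpdfstring{$s<d-4$}{s<d-4}}\label{sub:small}
In this range the isotropic minimiser is uniform on a sphere \cite{FM}. Step~1 below uses convexity with respect to $|x|^2$ and the sign of $\Delta^2W$, ideas that come from \cite{FM} and \cite{CS1}. A related counterexample, for measures constrained to a ball and $s<d-2$, is given in \cite{MRST}.

\begin{proof}[Proof of Theorem~\textnormal{\ref{main}(c)}]
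The function $Y(\theta):=\sum_i\theta_i^4-\frac3{d+2}$ is a spherical harmonic of degree four, and $|Y|\le1$. Let $W_\ep$ be the kernel with profile $1+\ep Y$. We have
\[
\Delta^2|x|^{-s}=s(s+2)(d-2-s)(d-4-s)|x|^{-s-4}>0.
\]
So for small $|\ep|$ the kernel $W_\ep$ is admissible, has a strictly positive symbol, and satisfies $\Delta^2W_\ep>0$ away from the origin. Since $s+4<d$, its distributional derivatives up to order four are locally integrable. Let $\mu^\ep$ be the minimiser of $I$, and write $P=P_{\mu^\ep}$ and $C_\ep=C_{\mu^\ep}$.

For continuous $w$ on $\Sd$ and $r>0$, put
\[
F_w(r):=\int_{\Sd}P(r\theta)w(\theta)\,d\sigma(\theta).
\]
Since $s+1<d-1$, the integrals of $W_\ep(r\theta-z)$ and of $\theta\cdot\nabla W_\ep(r\theta-z)$ against $w\,d\sigma$ are continuous in $(r,z)$. Hence $F_w$ is of class $C^1$ and can be differentiated under the integral sign. If $w\ge0$ and $\int w\,d\sigma=1$, then \eqref{EL1} and \eqref{EL2} give
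\begin{equation}\label{Fw}
F_w(r)\ge C_\ep\text{ for all }r>0,\qquad F_w(r)=C_\ep\text{ if }\partial B_r\subset\supp\mu^\ep.
\end{equation}

\noindent\textit{Step 1: An ellipsoidal support must be a sphere.}
Suppose that $\supp\mu^\ep=L(S)$ is ellipsoidal. It is not $\{0\}$, so its support function is a positive multiple of $|L^T\xi|$ with $L\neq0$. By uniqueness, $\mu^\ep$ is invariant under permutations and sign changes of the coordinates. Hence $LL^T$ is a multiple of $\Id$, and $\supp\mu^\ep$ is rotation invariant.

For smooth $u$, two applications of the divergence theorem give
\[
\frac{d^2}{d\tau^2}\int_{\Sd}u(\sqrt\tau\,\theta)\,d\sigma(\theta)=\frac1{8|\Sd|}\int_B(1-|x|^2)(\Delta^2u)(\sqrt\tau\,x)\,dx.
\]
By mollification this holds for $u=P$, in the sense of distributions on $(0,\infty)$. Since $\Delta^2P=(\Delta^2W_\ep)\ast\mu^\ep>0$, the function $\tau\mapsto F_1(\sqrt\tau)$ is strictly convex. By \eqref{Fw}, the support contains at most one sphere $\partial B_R$ with $R>0$. As $\mu^\ep$ has no atoms, $\supp\mu^\ep=\partial B_R$.
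\smallskip

\noindent\textit{Step 2: A necessary condition for spherical support.}
Suppose that $\supp\mu^\ep=\partial B_{R}$, with $R=R(\ep)$, for a sequence of nonzero values of $\ep$ tending to zero. Let $\nu^\ep$ be the image of $\mu^\ep$ under $x\mapsto x/|x|$. By Lemma~\ref{stable}, $\mu^\ep$ tends to the isotropic minimiser, which is rotation invariant and has no atom at the origin. Hence $\nu^\ep\to\sigma$ narrowly.

By \eqref{Fw} with $w=1\pm Y$, we have $F_Y(R)=F_Y'(R)=0$. Since $Y$ has mean zero, the confinement does not contribute to $F_Y$. The identity $RF_Y'(R)+\frac s2F_Y(R)=0$ therefore reads
\begin{equation}\label{virial}
\iint\Big(x\cdot\nabla W_\ep(x-y)+\frac s2W_\ep(x-y)\Big)Y(x)\,d\sigma(x)\,d\nu^\ep(y)=0.
\end{equation}
For distinct $x,y\in\Sd$ let $\theta:=(x-y)/|x-y|$, so that $|x-y|=2x\cdot\theta$. Writing $\nabla_S$ for the gradient on the sphere, we have
\[
\nabla W_\ep(x-y)=|x-y|^{-s-1}\big(-s(1+\ep Y(\theta))\theta+\ep\nabla_SY(\theta)\big).
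\]
So the expression in parentheses in \eqref{virial} equals $\ep K(x,y)$, where
\[
K(x,y):=|x-y|^{-s-1}\,x\cdot\nabla_SY(\theta).
\]
The function $y\mapsto\int K(x,y)Y(x)\,d\sigma(x)$ is continuous. Dividing \eqref{virial} by $\ep$ and passing to the limit, we obtain
\begin{equation}\label{limit}
\iint K(x,y)Y(x)\,d\sigma(x)\,d\sigma(y)=0.
\end{equation}

\noindent\textit{Step 3: Condition \eqref{limit} fails.}
Fix $x\in\Sd$ and write $y=x-2(x\cdot\theta)\theta$, with $\theta$ in the hemisphere $\{x\cdot\theta>0\}$. The Jacobian of this map is $2^{d-1}(x\cdot\theta)^{d-2}$. Let $q:=d-2-s>2$. Integrating by parts on the sphere and using $-\Delta_SY=4(d+2)Y$, we find
\[
\int K(x,y)\,d\sigma(y)=c\int_{\Sd}\nabla_S\big[(x\cdot\theta)_+^q\big]\cdot\nabla_SY(\theta)\,d\theta=2(d+2)c\int_{\Sd}|x\cdot\theta|^qY(\theta)\,d\theta
\]
with $c>0$. By the Funk--Hecke formula,
\[
\int_{\Sd}|x\cdot\theta|^qY(\theta)\,d\theta=\frac{\pi^{(d-1)/2}\,\Gamma(\frac{q+1}2)}{2\,\Gamma(\frac{q+d+4}2)}\,q(q-2)\,Y(x).
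\]
Since $q>2$, the left-hand side of \eqref{limit} is a positive multiple of $\int Y^2\,d\sigma$. This contradiction completes the proof.
\end{proof}

\end{document}
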